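\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\xc}{E_{\mathrm{xc}}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Scott Correction for Relativistic Matter]{The Energy of Relativistic Bulk Matter:\\ Sharp Stability and the Scott Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study electrons in the field of arbitrarily many fixed nuclei in the relativistic models of Brown and Ravenhall and of Chandrasekhar. For large $Z$, no arrangement of $K$ nuclei of charge at most $Z$ lowers the energy of the separated atoms by more than $CKZ^{34/21}$. The constant is universal, the positions are unrestricted, and the critical coupling is included. Thus Thomas--Fermi theory gives the asymptotically sharp constant in the stability of relativistic matter, and the relativistic Scott correction holds in the thermodynamic limit. Our tools include a kinetic energy inequality for many critical Coulomb singularities and two-sided bounds on the self-consistent potential of a relativistic atom.
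\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Two questions have shaped the theory of large Coulomb systems. The first is whether the energy of many atoms is bounded below by a constant times their number. Dyson and Lenard \cite{DL} proved that it is, and Lieb and Thirring \cite{LT} traced this fact to Teller's theorem \cite{Te} that Thomas--Fermi atoms do not bind. The second question asks for the energy of one heavy atom. Lieb and Simon \cite{LS} identified the term of order $Z^{7/3}$. Hughes \cite{Hu} and Siedentop and Weikard \cite{SW1,SW2} established the Scott correction $Z^2/2$, and Fefferman and Seco \cite{FS} the term of order $Z^{5/3}$. Ivrii and Sigal \cite{IS} proved the Scott correction for molecules. In Schr\"odinger theory the two lines of research have met: Thirring \cite{Th} found the asymptotically best constant in the stability of matter, and Balodis \cite{Bal} proved the Scott correction for matter.

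Heavy atoms require relativistic kinematics, and here the two lines have stayed apart. In the Chandrasekhar model, stability is due to Conlon \cite{Co}, Fefferman and de la Llave \cite{FL}, and Lieb and Yau \cite{LY}, who reached the critical coupling. In the model of Brown and Ravenhall \cite{BR} it was shown by Balinsky and Evans \cite{BE} for one electron, and by Hoever and Siedentop \cite{HS} for many electrons and a smaller range of couplings. These theorems bound the binding energy by the rest energy of the electrons. If the ratio of $Z$ to the velocity of light is fixed, that is of order $Z^3$ per atom.

Sharp asymptotics, on the other hand, are available for a fixed number of nuclei. Frank, Siedentop, and Warzel proved the Scott correction for Chandrasekhar atoms \cite{FSW1} and for Brown--Ravenhall atoms \cite{FSW}. Solovej, S\o rensen, and Spitzer \cite{SSS} treated Chandrasekhar molecules, with a remainder that depends on the number of nuclei and on their minimal distance. Ivrii \cite{Iv} reduced this remainder to $O(Z^{5/3})$, and obtained the term of order $Z^{5/3}$ for subcritical coupling. To our knowledge even the leading term has not been determined for relativistic matter. We prove that, in both models, the energy per atom is that of the isolated atom up to an error smaller than $Z^{5/3}$.

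\subsection{Energy form of relativistic matter}

We use atomic units, denote the velocity of light by $c$, and put $p=-i\nabla$ and
\[
T:=\sqrt{c^2p^2+c^4}-c^2 .
\]
The states of an electron form the range of a projection $\Lambda$ in a Hilbert space $\gH$. There are two cases.
\begin{itemize}
\item[(B)] \emph{Brown--Ravenhall.} Here $\gH=L^2(\rz^3,\cz^4)$, and $\Lambda$ is the positive spectral projection of the Dirac operator $c\,\boldsymbol\alpha\cdot p+c^2\beta$. The critical coupling is $\kappa^B=2/(2/\pi+\pi/2)$, see \cite{EPS}.
\item[(C)] \emph{Chandrasekhar.} Here $\gH=L^2(\rz^3,\cz^2)$, $\Lambda=1$, and the critical coupling is $\kappa^C=2/\pi$.
\end{itemize}
We treat both at once and write $\kappa^\#$ for the critical coupling. For nuclei with integer charges $Z_1,\dots,Z_K\ge1$ at distinct points $R_1,\dots,R_K$ let
\[
V(x):=\sum_k\frac{Z_k}{|x-R_k|},\qquad U:=\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}.
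\]
A state is a normalized Schwartz function $\Psi\in\bigwedge^N\Lambda\gH$. Its energy is
\begin{equation}\label{form}
\cE(\Psi):=\Big\langle\Psi,\Big[\sum_{i=1}^N\big(T_i-V(x_i)\big)+\sum_{i<j}|x_i-x_j|^{-1}\Big]\Psi\Big\rangle+U .
\end{equation}
Let $E_c(Z_1,\dots,Z_K)$ be the infimum of \eqref{form} over all positions and all states with $N=\sum_kZ_k$. In particular, $E_c(z)\le0$ is the energy of a neutral atom. By \cite[Thm.~1.1]{FSW} in case (B) and \cite[Thm.~1]{SSS} in case (C),
\begin{equation}\label{atom}
\big|E_c(z)-E_\TF(z)-\big(\tfrac12-s^\#(z/c)\big)z^2\big|\le Cz^{2-\delta^\#}\qquad\text{for }c\ge z/\kappa^\#,
\end{equation}
with $\delta^B=1/24$ and $\delta^C=1/30$. Here $E_\TF(z)=E_\TF(1)z^{7/3}$ is the Thomas--Fermi energy. The function $s^\#$ is bounded and non-negative, and it measures the relativistic lowering of the sum of the hydrogenic eigenvalues.

\subsection{Main result}

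\begin{theorem}[\textbf{Binding energy of relativistic matter}]\label{main}
There are constants $Z_0$ and $C$ with the following property. Let $Z\ge Z_0$ and $c\ge Z/\kappa^\#$. Then for all $K\ge1$, all charges $Z_k\le Z$, all positions, and all states with $N\le\sum_kZ_k$,
\begin{equation}\label{eq:main}
\cE(\Psi)\ge\sum_{k=1}^KE_c(Z_k)-CKZ^{34/21}.
\end{equation}
\end{theorem}

Moving neutral clusters far apart shows that $E_c(Z_1,\dots,Z_K)$ is subadditive. In particular it is at most $\sum_kE_c(Z_k)$. Together with \eqref{atom} this gives

\begin{corollary}[\textbf{Scott correction for relativistic matter}]
Under the same assumptions,
\[
\Big|E_c(Z_1,\dots,Z_K)-\sum_{k=1}^K\Big[E_\TF(Z_k)+\big(\tfrac12-s^\#(Z_k/c)\big)Z_k^2\Big]\Big|\le CKZ^{2-\delta^\#}.
\]
For integer $Z$ the limit $e_c(Z):=\lim_{K\to\infty}K^{-1}E_c(Z,\dots,Z)$ exists, and
\[
0\le E_c(Z)-e_c(Z)\le CZ^{34/21}.
\]
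\end{corollary}

Since $34/21<5/3$, the term of order $Z^{5/3}$ also passes from the atom to bulk matter whenever it is known for the atom, as it is in the setting of \cite{Iv}.

The theorem has three limitations. We do not compute $Z_0$, so we make no claim at the physical value of $c$. The error is measured by the largest charge. Finally, the exponent $34/21$ is not expected to be optimal, since chemical binding energies should stay bounded as $Z\to\infty$.

\subsection{Outline of the paper}

We take our strategy from Frank, Siedentop, and Warzel \cite{FSW1,FSW}: one subtracts the ground state energy of a reference system, so that the large common part of the two energies never has to be evaluated. Their two systems agree in the bulk of the atom and differ near the nucleus. We use the idea in the opposite way. Our reference system consists of the separated atoms, which agree with matter near the nuclei and differ from it further out. The eigenvalue sums and exchange energies of the atomic cores cancel without being computed. Two estimates from \cite{FSW} enter as well, namely their comparison of critical operators and their bound on the spectral shift.

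In Section~\ref{sec:one} we localize the projected kinetic energy and prove coercivity in the presence of many critical singularities.

In Section~\ref{sec:atom} we construct the reference atom in reduced Hartree--Fock theory. The Thomas--Fermi potential would not be accurate enough for the cancellation. We show that the self-consistent potential still obeys bounds of Sommerfeld type. In Schr\"odinger theory, estimates of this kind go back to Solovej \cite{So}.

Theorem~\ref{main} is proved in Section~\ref{sec:proof}. As a trial potential we use the maximum of the atomic potentials. This is a quantitative form of Teller's argument, and it produces a gain in field energy that pays for all localization errors. The exchange energy is controlled by a variant of the correlation inequalities of Bach \cite{Ba} and of Graf and Solovej \cite{GS}, whose algebraic part is proved in Appendix~\ref{app}.

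\section{One-particle operators with critical singularities}\label{sec:one}

Throughout, $Z$ is large and $c\ge Z/\kappa^\#\ge Z$. The symbols $\lesssim$, $\asymp$, and $C$ involve universal constants unless stated otherwise, and $o(\cdot)$ refers to $Z\to\infty$, uniformly in all other parameters.

To avoid questions of domain we replace $T$ by $(1+\eta)T$ everywhere. We take $\eta\in(0,1/Z)$ so small that the finitely many numbers $E_c(z)$, $z\le Z$, increase by at most one. Then all one-particle forms below are closed on $H^{1/2}$. None of our estimates is affected, and \eqref{eq:main} follows as $\eta\to0$. We suppress $\eta$ from now on.

A \emph{density matrix} is an operator $0\le\gamma\le1$ in $\gH$ with $\tr(T+1)\gamma<\infty$. It is \emph{admissible} if $\gamma\le\Lambda$. Its density is $\rho_\gamma$. We put
\[
D(\rho):=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\rd x\rd y,\qquad J(\rho):=\int\min\{\rho^{5/3},Z\rho^{4/3}\}.
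\]
The inequalities of Daubechies \cite{Da} and Young give, for $v\ge0$ and $\varepsilon>0$,
\begin{equation}\label{daub}
\tr T\gamma\gtrsim J(\rho_\gamma),\qquad \int v\rho\le\varepsilon J(\rho)+C_\varepsilon\int\big(v^{5/2}+Z^{-3}v^4\big).
\end{equation}
Distinguishing the cases $\rho\le t^3$ and $\rho>t^3$, we also have
\begin{equation}\label{43}
\int\rho^{4/3}\le t^{-1}J(\rho)+t\int\rho\qquad(0<t\le Z).
\end{equation}

\subsection{Localization}

The kernels of $T$ and $\Lambda$ are explicit in terms of Bessel functions, see \cite{SSS,MV}. One has
\[
\langle u,Tu\rangle=\frac12\iint k_c(x-y)|u(x)-u(y)|^2\rd x\rd y,\qquad k_c(x)=\frac{c^3K_2(c|x|)}{2\pi^2|x|^2},
\]
where $k_c(x)\lesssim c|x|^{-4}$ and $\int k_c(x)|x|^2\rd x=3$. The convolution kernel of $\Lambda$ satisfies
\begin{equation}\label{kernel}
|\Lambda(x)|+|x||\nabla\Lambda(x)|\lesssim|x|^{-3}e^{-c|x|/2}\qquad(x\ne0).
\end{equation}
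For a spinor $f$ we write $f_+=\Lambda f$ and $f_-=f-f_+$. For any potential $W$,
\begin{equation}\label{pm}
\langle f,Wf\rangle=\langle f_+,Wf_+\rangle+2\re\langle f_-,Wf\rangle-\langle f_-,Wf_-\rangle .
\end{equation}

Let $\ell>0$ be a function with Lipschitz constant at most one. A \emph{partition on the scale $\ell$} is a finite family $\chi=(\chi_j)$ of non-negative functions with $\sum_j\chi_j^2=1$ and $|\chi(x)-\chi(y)|\lesssim|x-y|/\ell(x)$, in the Euclidean norm. In the next lemma the constants in the conclusions depend only on those in the hypotheses.

\begin{lemma}[\textbf{Localization}]\label{loc}
Let $\chi$ be a partition on the scale $\ell$, let $\gamma$ be a density matrix, and put $\gamma_j=\chi_j\gamma\chi_j$.

\emph{(a)} One has $\tr T\gamma\ge\sum_j\tr T\gamma_j-C\int\min\{\ell^{-2},c\ell^{-1}\}\rho_\gamma$.

\emph{(b)} Let $\gamma$ be admissible and $\ell\ge1/Z$. Suppose that $\chi$ is constant on each of finitely many disjoint balls $B(y_k,2t_k)$, where $\ell(y_k)\lesssim t_k\le\ell(y_k)/4$. For some of the indices $j$ let potentials $W_j\ge-CZ^2$ be given such that, wherever $\chi_j\ne0$,
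\[
|W_j|\lesssim\overline W:=Z\ell^{-1}+Z\sum_k|x-y_k|^{-1}\one_{B(y_k,t_k)}.
\]
Then, summing over these indices,
\[
\sum_j\tr(T-W_j)\gamma_j\ge\sum_j\tr(T-W_j)\Lambda\gamma_j\Lambda-C\int\ell^{-2}\rho_\gamma .
\]
\end{lemma}

\begin{proof}
Part (a) follows from the formula of Lieb and Yau \cite{LY},
\[
\sum_j\langle\chi_ju,T\chi_ju\rangle-\langle u,Tu\rangle=\frac12\re\iint k_c(x-y)|\chi(x)-\chi(y)|^2\,u(x)^*u(y)\rd x\rd y,
\]
together with $2|u(x)||u(y)|\le|u(x)|^2+|u(y)|^2$ and $|\chi(x)-\chi(y)|\lesssim\min\{1,|x-y|/\ell(x)\}$.

For (b) let $u\in\Lambda\gH$. Put $v_j=(\chi_ju)_-=[\chi_j,\Lambda]u$ and $v=(\sum_j|v_j|^2)^{1/2}$. Since $T\ge0$ commutes with $\Lambda$, identity \eqref{pm} bounds the loss by a constant times $\int\overline W|u|v+Z^2\|v\|^2$. By \eqref{kernel},
\[
v(x)\le\int|\Lambda(x-y)||\chi(x)-\chi(y)||u(y)|\rd y\lesssim\tilde v(x):=\frac1{\ell(x)}\int\frac{e^{-c|x-y|/6}}{|x-y|^2}|u(y)|\rd y .
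\]
As $\ell(y)\le\ell(x)(1+c|x-y|)$, Young's inequality gives $\|\tilde v\|\lesssim c^{-1}\|u/\ell\|$.

Now let $x,x'\in B(y_k,t_k)$. Only points $y\notin B(y_k,2t_k)$ contribute to $v(x)$, and they satisfy $|x'-y|\le3|x-y|$. Hence $v(x)\lesssim\tilde v(x')$, and therefore
\[
\int_{B(y_k,t_k)}|x-y_k|^{-2}v^2\lesssim t_k^{-2}\int_{B(y_k,t_k)}\tilde v^2 .
\]
It follows that $\|\ell\,\overline Wv\|\lesssim Z\|\tilde v\|$, so the loss is at most $C\|u/\ell\|^2$. We sum over the eigenfunctions of $\gamma$.
\end{proof}

For a two-spinor $g$ we write $\tilde g=(g,0)$ in case (B) and $\tilde g=g$ in case (C). Then $\|\tilde g_-\|\le\|pg\|/(2c)$. Using $T\le p^2/2$ and \eqref{pm} we find, for every potential with $|v|\le Z^{3/2}$,
\begin{equation}\label{trial}
\langle\tilde g_+,(T-v)\tilde g_+\rangle\le\big\langle g,\big[\tfrac12p^2-v+CZ^{-1/4}(p^2+|v|)\big]g\big\rangle .
\end{equation}

\subsection{Coercivity}

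We first consider one nucleus. The next lemma is a form of the Hardy--Lieb--Thirring inequality \cite{FLS,Fr}, and the proof is that of Frank \cite{Fr}. We include it because $\gamma$ need not be admissible.

\begin{lemma}\label{hlt}
If $Z/\kappa^\#\le c\le\pi Z/2$, then every density matrix satisfies
\[
\tr\big(T-Z\Lambda|x|^{-1}\Lambda+CZ^2\big)\gamma\gtrsim Z\int\rho_\gamma^{4/3}.
\]
\end{lemma}

\begin{proof}
Let $a=7/8$. The critical hydrogen inequality of \cite{SSS} and scaling give
\begin{equation}\label{crit}
|p|-\frac2{\pi|x|}\ge C^{-1}t^{1-a}|p|^a-t\qquad\text{for all }t>0 .
\end{equation}
By \cite[Lemma~2.7]{FSW}, the critical massless Brown--Ravenhall operator dominates a positive multiple of the left side on the orthogonal complement of the channel $(j,l)=(\frac12,1)$. The helicity maps this channel to $(\frac12,0)$ and commutes with that operator and with $|p|$. So the operator satisfies \eqref{crit} on all channels, with another constant. By Tix \cite[Thm.~1]{Ti}, the massive and the massless operator differ by a bounded operator, whose norm is $O(c^2)$ in our units. On the range of $1-\Lambda$ we use $T\ge c|p|-c^2$.

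In both models the operator $H$ in the lemma therefore satisfies
\[
H\ge C^{-1}\tau^{1-a}|Zp|^a-\tau/2\qquad\text{for all }\tau>0 .
\]
Let $v\ge0$. By the Cwikel--Lieb--Rozenblum bound for $|p|^a$ \cite{Da}, the operator $H-v$ has at most $CZ^{-3}\tau^{3-3/a}\int(v-\tau/2)_+^{3/a}$ eigenvalues below $-\tau$. Integration over $\tau$ gives $\tr(H-v)_-\lesssim Z^{-3}\int v^4$. We choose $v$ to be a small multiple of $Z\rho_\gamma^{1/3}$.
\end{proof}

Let $D_k=\min_{l\ne k}|R_k-R_l|$, with $D_1=\infty$ if $K=1$. For a non-empty set $I$ of indices let $d_I(x)=\min_{k\in I}|x-R_k|$.

\begin{proposition}[\textbf{Many critical singularities}]\label{coerc}
Let $0\le W\le Z/d_I$ and let $\gamma$ be admissible with density $\rho$. Let $0\le\xi\le1$ be a Lipschitz function that equals one where $d_I\le L$, for some $L\in[1/Z,\infty]$. Then
\[
\tr(T-W)\xi\gamma\xi\ge C^{-1}J(\xi^2\rho)-C\int W^{5/2}-CZ\sum_{k\in I}\big(Z+D_k^{-1}\big)-Ce^{-ZL/4}J(\rho).
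\]
\end{proposition}

\begin{proof}
The operator $T$ increases with $c$. If $c>\pi Z/2$, we lower $c$ to $\pi Z/2$ in $T$ and argue as in case (C), where no projection occurs. So we may assume $c\le\pi Z/2$.

Put $s_k=\frac14\min\{D_k,1/Z\}$ and $\ell=\min_{k\in I}(|x-R_k|+s_k)$. We choose a partition on the scale $\ell$ that consists of functions $\chi_k$, $k\in I$, equal to one on $B(R_k,s_k)$ and supported in $B(R_k,2s_k)$, and of one further function. Let $B_k=B(R_k,s_k/2)$ and $\omega_k=(1+|x-R_k|/s_k)^{-4}$.

For $u\in\Lambda\gH$ let $f=\chi_k\xi u=\chi_ku$. On $B_k$ we have $f_-=\Lambda(1-\chi_k)u$. By \eqref{kernel} and the Schwarz inequality,
\[
\|f\|+s_k^{5/2}\sup_{B_k}|\nabla f_-|\lesssim\nu_k:=\Big(\int\omega_ke^{-c|x-R_k|/4}|u|^2\Big)^{1/2}.
\]
Since $\|f_-\|\le\|f\|$, this implies $\sup_{B_k}|f_-|\lesssim s_k^{-3/2}\nu_k$. Moreover $\int_{B_k}W|f|\lesssim Zs_k^{1/2}\nu_k$. Thus \eqref{pm} gives
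\[
\int_{B_k}W|f|^2\le Z\langle f_+,|x-R_k|^{-1}f_+\rangle+CZs_k^{-1}\nu_k^2 .
\]

We now apply Lemma~\ref{loc}(a) to $\xi\gamma\xi$. We use Lemma~\ref{hlt} for the pieces $k\in I$ and \eqref{daub} for the remaining piece. At most two pieces overlap at any point. Hence
\begin{equation}\label{coerc1}
\tr(T-W)\xi\gamma\xi\ge C^{-1}J(\xi^2\rho)-C\int v\,\xi^2\rho-C\int\omega\,\big(\xi^2+e^{-ZL/4}\big)\rho,
\end{equation}
where $\omega=Z\sum_{k\in I}\omega_k/s_k$ and
\[
v=W\one_{\rz^3\setminus\bigcup B_k}+Z^2\one_{\bigcup B(R_k,2s_k)}+\min\{\ell^{-2},Z/\ell\}.
\]
Outside the balls $B_k$ we have $W\le3Z/\ell$, and $\int\ell^{-4}\lesssim\sum_ks_k^{-1}$. Therefore
\[
\int\big(v^{5/2}+Z^{-3}v^4\big)\lesssim\int W^{5/2}+Z\sum_ks_k^{-1}.
\]
For $g\ge0$ with maximal function $g^*$ one has $\int g\omega_k\lesssim\int_{B_k}g^*$. The balls are disjoint, so duality and the maximal inequality give $\int\omega^q\lesssim\sum_k(Z/s_k)^qs_k^3$ for $q=5/2$ and $q=4$. Thus $\int(\omega^{5/2}+Z^{-3}\omega^4)\lesssim Z\sum_ks_k^{-1}$. The second inequality in \eqref{daub}, applied to \eqref{coerc1}, completes the proof.
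\end{proof}

\section{The reference atom}\label{sec:atom}

We fix the parameters
\[
\mu:=Z^{9/10},\qquad Z_*:=\lceil Z^{11/16}\rceil,
\]
and consider an integer $z\in[Z_*,Z]$. Note that $\mu=o(z^{4/3})$. On admissible density matrices we minimize
\[
\mathcal F(\gamma):=\tr\big(T-z|x|^{-1}+\mu\big)\gamma+D(\rho_\gamma).
\]
The hydrogenic operator $\Lambda(T-z|x|^{-1})\Lambda$ has discrete spectrum below zero, also when $\eta=0$, see \cite[Thms.~2.1 and 2.2]{FSW}. Because $\mu,\eta>0$, the quantity $\tr(T+1)\gamma$ is bounded along minimizing sequences, and both terms of $\mathcal F$ are weakly lower semicontinuous. So a minimizer $\gamma_z$ exists. By strict convexity of $D$, its density $\varrho_z$ is unique and hence radial. Put
\[
\varphi_z:=z|x|^{-1}-\varrho_z*|x|^{-1},\qquad h_z:=\Lambda(T-\varphi_z+\mu)\Lambda\quad\text{in }\Lambda\gH .
\]
The first variation shows that $\gamma_z$ minimizes $\tr h_z\gamma$ among admissible $\gamma$. Thus $\tr h_z\gamma_z=-\tr(h_z)_-$, the operator $\gamma_z$ has finite rank, and it dominates
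\[
P_z:=\one_{(-\infty,-Z^{8/7})}(h_z).
\]

We compare $\varphi_z$ with the function
\[
\psi_z(r):=\min\{z/r,\,r^{-4}\}+\mu^{3/4}/r .
\]
It is non-decreasing in $z$ and at most $2z/r$. We shall often use that $r\psi_z(r)$ is non-increasing and $r^4\psi_z(r)$ is non-decreasing. The exchange energy of a density matrix is
\[
X(\gamma):=\frac12\iint\frac{\tr\gamma(x,y)\gamma(y,x)}{|x-y|}\rd x\rd y .
\]

\begin{theorem}[\textbf{Properties of the reference atom}]\label{ref}
\leavevmode
\begin{itemize}
\item[(i)] For all $r>0$ one has $\varphi_z(r)\le z/r$ and $\varphi_z(r)\asymp-r\varphi_z'(r)\asymp\psi_z(r)$.
\item[(ii)] $D(\varrho_z)\lesssim Z^{7/3}$ and $\tr P_z\ge z-CZ^{6/7}$.
\item[(iii)] $E_c(z)+\mu z\le-\tr(h_z)_--D(\varrho_z)-X(P_z)+C\mu^{7/4}$.
\end{itemize}
\end{theorem}

For the rest of this section we drop the index $z$ and write $n=\tr\gamma$. Let $q(r)=z-\int_{|x|<r}\varrho$. By Newton's theorem $\varphi(r)=\int_r^\infty q(t)t^{-2}\rd t$, and both $q(r)$ and $r\varphi(r)$ decrease to $q(\infty)=z-n$. Hence
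\begin{equation}\label{newton}
r\varphi(r)\le q(r)=-r^2\varphi'(r),\qquad\text{and}\qquad q(r)\le r\varphi(r/2)\quad\text{if }\varphi(r)\ge0 .
\end{equation}

\subsection{Comparison with Thomas--Fermi theory}

Let $\varrho^\TF$ and $\varphi^\TF$ be the Thomas--Fermi density and potential of the neutral atom. By \cite{LS}, one has $\varrho^\TF=(2\varphi^\TF)^{3/2}/(3\pi^2)$, $\int\varrho^\TF=z$, and $0<\varphi^\TF\le\min\{z/r,Cr^{-4}\}$. Moreover $z^{-4/3}\varphi^\TF(z^{-1/3}r)$ does not depend on $z$. We use two known bounds, in which $p^2/2$ acts on two-spinors:
\begin{align}
\tr\big(\tfrac12p^2-\varphi^\TF\big)_-&\le-E_\TF(z)-D(\varrho^\TF)+Cz^2,\label{scott}\\
\tr\big(\Lambda(T-\varphi^\TF)\Lambda\big)_-&\le\tr\big(\tfrac12p^2-\varphi^\TF\big)_-+Cz^2 .\label{shift}
\end{align}
The first is a weak form of the one-particle Scott correction \cite{IS,SS}. The second is the spectral shift bound \cite[Thms.~3.1 and 3.2]{FSW}, summed over the angular momenta and rescaled.

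\begin{lemma}\label{tf}
One has $D(\varrho-\varrho^\TF)+\mu n\lesssim z^2+\mu z$.
\end{lemma}

\begin{proof}
Completing the square and using \eqref{scott} and \eqref{shift}, we obtain
\begin{align*}
\mathcal F(\gamma)&=\tr(T-\varphi^\TF)\gamma-D(\varrho^\TF)+D(\varrho-\varrho^\TF)+\mu n\\
&\ge E_\TF(z)-Cz^2+D(\varrho-\varrho^\TF)+\mu n .
\end{align*}
For an upper bound take a state of the neutral atom with energy at most $E_c(z)+1$. Let $\gamma'$ be its one-particle density matrix and $\rho'$ its density. Proposition~\ref{coerc} with $\xi=1$ and $W=(z/|x|-z^{4/3})_+$ gives $J(\rho')\lesssim z^{7/3}+Z^2$. Since $z^3\ge Z^2$, inequality \eqref{43} with $t=z$ yields $\int(\rho')^{4/3}\lesssim z^2$. The Lieb--Oxford inequality \cite{LO} and \eqref{atom} now show that $\mathcal F(\gamma')\le E_\TF(z)+Cz^2+\mu z$.
\end{proof}

The lemma gives $D(\varrho)\lesssim Z^{7/3}$ and $n\lesssim Z^{11/10}$. The Schwarz inequality for $D$, applied with the uniform measure on a sphere, gives
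\begin{equation}\label{close}
|\varphi(r)-\varphi^\TF(r)|\lesssim(z^2+\mu z)^{1/2}r^{-1/2}\lesssim Zr^{-1/2}.
\end{equation}
At $r=z^{-1/3}$ the middle term is $o(z^{4/3})$. Since $r\varphi(r)$ is non-increasing, we conclude that
\begin{equation}\label{first}
\varphi\gtrsim z/r\ \text{ for }r\le z^{-1/3},\qquad \varphi\ge-CZ^{7/6},\qquad|\varphi|\lesssim Z/\min\{r,1\}.
\end{equation}
With $r_\mu:=\mu^{-1/4}$ we have $nr_\mu^5\lesssim Z^{-1/40}$. Thus
\begin{equation}\label{small}
nr^{-2}=o(r^{-7})\qquad\text{for }r\lesssim r_\mu .
\end{equation}

\subsection{Bounds on the self-consistent potential}

Let $z^{-1/3}\le r\le1$. Let $(\chi,\tilde\chi)$ be a partition on the constant scale $r$ with $\chi=0$ on $B(0,r/2)$. Let $\gamma'$ be a density matrix supported in $\{\chi=1\}$, possibly zero. Then $\Lambda(\tilde\chi\gamma\tilde\chi+\gamma')\Lambda$ is admissible. The minimality of $\tr h\gamma$ and Lemma~\ref{loc}, which applies by \eqref{first}, give
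\begin{equation}\label{cut}
\tr(T-\varphi+\mu)\chi\gamma\chi\le\tr h\Lambda\gamma'\Lambda+Cnr^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ref}(i). Upper bound]
Put $m(r)=r^4\varphi(r)$. Suppose that $z^{-1/3}\le r\le r_\mu$ and $\varphi(4r)\ge2\mu$. Choose $\chi$ supported in $r\le|x|\le4r$ and equal to one for $2r\le|x|\le3r$. By \eqref{newton}, the left side of \eqref{cut} is at least $-\varphi(r)q(r)\ge-r\varphi(r/2)^2$.

Take a cube of side $r/2$ in $\{\chi=1\}$. Let $\gamma'$ project onto the functions $\tilde g$, where $g$ runs through the Dirichlet eigenfunctions of $p^2$ in the cube with eigenvalue at most $\varphi(4r)/2$. Since $\mu r^2\to\infty$, there are at least $C^{-1}r^3\varphi(4r)^{3/2}$ of them. By \eqref{trial} with $v=\min\{\varphi,Z^{3/2}\}-\mu$, each contributes at most $-\varphi(4r)/8$ to $\tr h\Lambda\gamma'\Lambda$. Hence \eqref{cut} and \eqref{small} give
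\[
m(4r)^{5/2}\lesssim m(r/2)^2+1 .
\]
For all other $r\le r_\mu$ we have $m(4r)\lesssim1$ trivially. So the finite number $m_0=\sup_{r\le4r_\mu}m(r)$ satisfies $m_0\lesssim1+m_0^{4/5}$, that is, $m_0\lesssim1$. Since $r\varphi(r)\le z$ is non-increasing, $\varphi\lesssim\psi$ everywhere.
\end{proof}

We fix a constant $A$ such that $\varphi\le\mu/2$ for $r\ge Ar_\mu$. If $z^{-1/3}\le r\le4Ar_\mu$ and $\varphi\le\mu/2$ on $[r,\infty)$, then \eqref{cut} with $\gamma'=0$ and an exterior cut-off gives
\begin{equation}\label{ext}
\int_{|x|>2r}\varrho\lesssim\frac n{\mu r^2}=o(r^{-3}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ref}(i). Lower bound]
We claim that $m>\delta$ on $[z^{-1/3},2Ar_\mu]$ for a small constant $\delta>0$. At the left endpoint this follows from \eqref{first}. Suppose that $r$ is the first point with $m(r)=\delta$. Then $m'(r)\le0$, which means $q(r)\ge4\delta r^{-3}$.

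By \eqref{newton} and the upper bound, $|\varphi'|\lesssim r^{-5}$ on $[r/2,r]$. Hence $\varphi\le C\delta r^{-4}$ for $|x|\ge(1-\delta)r$. Choose $\chi$ supported in $(1-\delta)r\le|x|\le5r$ and equal to one for $r\le|x|\le4r$. Inequalities \eqref{daub}, \eqref{cut}, and \eqref{small} give
\[
\delta r^{-4}\int\chi^2\varrho\le\tr(T-\varphi+\mu)\chi\gamma\chi+C\delta^{5/2}r^{-7}\le\big(C\delta^{5/2}+o(1)\big)r^{-7},
\]
where $C$ does not depend on $\delta$. If $\delta$ is small and then $Z$ is large, the shell $r\le|x|\le4r$ carries a charge of at most $\delta r^{-3}$.

Therefore $q\ge3\delta r^{-3}$ on $[r,4r]$, and $\varphi(2r)\le\delta r^{-4}-\frac32\delta r^{-4}<0$. So $\varphi<0$ on $[2r,\infty)$, and \eqref{ext} shows that $q\ge2\delta r^{-3}$ on all of $[r,\infty)$. But then $\varphi(r)\ge2\delta r^{-4}$. This contradiction proves the claim.

At $r=2Ar_\mu$, the claim, \eqref{newton}, and \eqref{ext} give $q(\infty)\ge r\varphi(r)-o(r^{-3})\gtrsim\mu^{3/4}$. Together with the upper bound this shows
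\begin{equation}\label{charge}
z-n=q(\infty)\asymp\mu^{3/4}.
\end{equation}
Since $\varphi\ge q(\infty)/r$, we have proved $\varphi\asymp\psi$. The statement on $\varphi'$ follows from \eqref{newton}.
\end{proof}

\subsection{Core states and exchange energy}

\begin{proof}[Proof of Theorem~\ref{ref}(ii)]
It remains to estimate $\tr P$. Put
\[
v=\min\{\varphi,Z^{3/2}\}-2Z^{8/7},\qquad p_F=(1-CZ^{-1/4})\sqrt{2v_+}.
\]
The function $p_F$ is radial and non-increasing, and $p_F^2\lesssim\min\{Z/r,r^{-4}\}$ by (i). Tile $\rz^3$ by cubes of side $a=Z^{-1/2}$. In each cube take the Dirichlet eigenfunctions of $p^2$ with eigenvalue below $\bar p^2$, where $\bar p$ is the infimum of $p_F$ over the cube. Including spin, there are at least $a^3(\bar p-\sqrt3\pi/a)_+^3/(3\pi^2)$ of them.

If the constant in $p_F$ is large enough, \eqref{trial} shows that $h+Z^{8/7}$ is strictly negative on $\tilde g_+$ for every non-zero $g$ in the span of these functions. Hence
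\begin{align*}
\tr P&\ge\frac1{3\pi^2}\int\big(p_F(|x|+\sqrt3a)-\sqrt3\pi/a\big)_+^3\rd x\\
&\ge\frac1{3\pi^2}\int p_F^3-Ca\int\frac{p_F^3}{|x|}-\frac Ca\int p_F^2\ge\frac1{3\pi^2}\int p_F^3-CZ^{5/6}.
\end{align*}
For $Z^{-1/2}\le r\le Z^{-2/7}$, inequality \eqref{close} gives $v\ge\varphi^\TF-CZr^{-1/2}$. Since $\sqrt{\varphi^\TF}\lesssim r^{-2}$, in this range
\[
\frac{(2v_+)^{3/2}}{3\pi^2}\ge\varrho^\TF-CZr^{-5/2}.
\]
The integral of the error term over this range is $O(Z^{6/7})$. So is the mass of $\varrho^\TF$ outside it. Thus $\int p_F^3/(3\pi^2)\ge z-CZ^{6/7}$.
\end{proof}

For the last part we recall the formula of Fefferman and de la Llave \cite{FL},
\begin{equation}\label{fdl}
\frac1{|x-y|}=\int\one_B(x)\one_B(y)\rd\nu(B),\qquad\mathrm d\nu\big(B(u,r)\big)=\frac{\mathrm du\,\mathrm dr}{\pi r^5}.
\end{equation}
It gives $X(\gamma)=\frac12\int\tr(\one_B\gamma\one_B\gamma)\rd\nu(B)$, so $X$ is increasing in $\gamma\ge0$.

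\begin{proof}[Proof of Theorem~\ref{ref}(iii)]
By \eqref{charge} we have $n<z$. We complete $\gamma$ to an admissible density matrix of trace $z$ by adding functions that are orthogonal to its range and have arbitrarily small kinetic energy. Their Coulomb energies are then small as well. Lieb's variational principle \cite{Li} and $\gamma\ge P$ give
\[
E_c(z)\le\tr(T-z|x|^{-1})\gamma+D(\varrho)-X(\gamma)\le-\tr h_--D(\varrho)-\mu n-X(P).
\]
Finally, $\mu(z-n)\lesssim\mu^{7/4}$.
\end{proof}

\section{Proof of the bound on the binding energy}\label{sec:proof}

We first reduce Theorem~\ref{main} to heavy nuclei, at the price of a small excess of electrons.

\begin{proposition}\label{heavy}
Let $Z_*\le Z_k\le Z$ for all $k$, let $M\ge K\ge1$, and let $N\le\sum_kZ_k+MZ_*$. Then every state satisfies $\cE(\Psi)\ge\sum_kE_c(Z_k)-CMZ^{34/21}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
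As in \cite{DaL}, we use that $\cE(\Psi)$ is affine in each charge separately. It is therefore a convex combination of energies of $\Psi$ in systems where every charge below $Z_*$ is replaced by $0$ or by $Z_*$. If no nucleus is left, the energy is non-negative. Otherwise Proposition~\ref{heavy} applies with $M$ equal to the original number of nuclei. The claim follows, because $E_c(Z_k)\le0$ and, by \eqref{atom}, $|E_c(Z_*)|\lesssim Z^{77/48}\le Z^{34/21}$.
\end{proof}

We turn to the proof of Proposition~\ref{heavy}. Let $\gamma$ be the one-particle density matrix of $\Psi$ and $\rho$ its density. We define the indirect energy $\xc$ by
\begin{equation}\label{split}
\cE(\Psi)=\tr(T-V)\gamma+D(\rho)+U+\xc .
\end{equation}
We order the nuclei so that $Z_1\ge\dots\ge Z_K$. The objects of Section~\ref{sec:atom} for $z=Z_k$, translated to $R_k$, are denoted by $\varphi_k$, $\varrho_k$, $h_k$, and $P_k$. We write $\psi_k=\psi_{Z_k}$.

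\subsection{The electrostatic gain}

Let $\Phi=\max_k\varphi_k$, and let $\Phi_2$ be the second largest of the $\varphi_k$, with $\Phi_2=0$ if $K=1$. Define
\[
\Theta:=(2\Phi_2-\Phi)_+,\qquad G:=\frac1{8\pi}\int\Big(\sum_k|\nabla\varphi_k|^2-|\nabla\Phi|^2\Big).
\]
The function $\Theta$ is Lipschitz and vanishes near the nuclei. Almost everywhere on $\{\Phi=\varphi_l\}$ the integrand of $G$ equals $\sum_{k\ne l}|\nabla\varphi_k|^2$. Hence $0\le G<\infty$.

\begin{lemma}\label{dual}
Let $S$ be Lipschitz with $|S|+|x||\nabla S|=O(1/|x|)$ at infinity. Then
\[
\tr(T-V)\gamma+D(\rho)+U\ge\tr(T-\Phi+S)\gamma-\sum_kD(\varrho_k)+G-\mathcal C(S),
\]
where
\[
\mathcal C(S):=\sum_kZ_kS(R_k)+\frac1{8\pi}\int\big(|\nabla S|^2-2\nabla\Phi\cdot\nabla S\big).
\]
\end{lemma}

\begin{proof}
Put $V_k=Z_k/|x-R_k|$, $w_k=V_k-\varphi_k$, and $w=V-\Phi$. Almost everywhere,
\begin{multline*}
|\nabla w|^2-\sum_k|\nabla w_k|^2+\sum_k|\nabla\varphi_k|^2-|\nabla\Phi|^2\\
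=2\sum_k\nabla V_k\cdot\nabla(w-w_k)-\sum_{k\ne l}\nabla V_k\cdot\nabla V_l .
\end{multline*}
Near $R_k$ we have $w-w_k=\sum_{l\ne k}V_l$. Since $-\Delta V_k=4\pi Z_k\delta_{R_k}$, the right side integrates to $16\pi U-8\pi U$. Thus $\frac1{8\pi}\|\nabla w\|^2=U+\sum_kD(\varrho_k)-G$. In the same way, $\frac1{8\pi}\|\nabla(w+S)\|^2=\frac1{8\pi}\|\nabla w\|^2+\mathcal C(S)$. It remains to use
\[
D(\rho)\ge\int(w+S)\rho-\frac1{8\pi}\|\nabla(w+S)\|^2 .\qedhere
\]
\end{proof}

Next we attach length scales to the nuclei. Put $r_1=\infty$, and for $l\ge2$ define $r_l$ by
\begin{equation}\label{rl}
\psi_l(r_l)=\max_{k<l}\psi_k(|R_k-R_l|).
\end{equation}
Roughly speaking, the heavier nuclei dominate the potential of the $l$-th one beyond the distance $r_l$. Note that $r_l\le|R_k-R_l|$ for all $k<l$. With $\ell_0:=Z^{-2/3}$ let
\[
b_k:=\min\{r_k,D_k,Z^{-1/4}\},\qquad a_k:=\max\{b_k,\ell_0\},\qquad\ell(x):=\min_k\big(|x-R_k|+a_k\big).
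\]
We call the nuclei in $I:=\{k:b_k\le\ell_0\}$ \emph{crowded}. Let $d(x)$ be the distance to the nearest nucleus, and let $\Gamma_k$ be the Voronoi cell of $R_k$. All errors will be bounded by $\cR:=Z^{-1/48}G+KZ^{3/2}$.

\begin{lemma}[\textbf{Size of the gain}]\label{geo}
\leavevmode
\begin{itemize}
\item[(a)] If $k<l$ and $\frac12\le\varphi_k(x)/\varphi_l(x)\le2$, then $r_l\lesssim|x-R_l|\lesssim|x-R_k|$.
\item[(b)] On $\Gamma_k$ one has $\ell\asymp d+a_k$, and $\varphi_l\lesssim\psi_k(b_k)$ for all $l\ne k$.
\item[(c)] $\int_{\{\Theta>0\}}\big(|\nabla\Phi|^2+|\nabla\Theta|^2\big)\lesssim G$.
\item[(d)] $\displaystyle\sum_k\Big(\frac{Z_k}{a_k^2}+\frac1{a_k^3}+\frac{\psi_k(b_k)}{a_k}+\frac Z{D_k}\Big)+\sum_{k\in I}\big(Z^{1/2}\psi_k(b_k)+Z^2\big)\lesssim\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Theorem~\ref{ref}(i) throughout.

(a) Let $s=|x-R_l|$. If $s\le r_l/2$, then $|x-R_k|\ge|R_k-R_l|/2$. Hence $\varphi_k(x)\lesssim\psi_l(r_l)$, whereas $\varphi_l(x)\gtrsim\psi_l(r_l)r_l/s$. So $s\gtrsim r_l$. If $s'=|x-R_k|\le s$, then $\psi_k(s')\ge\psi_l(s)s/s'$, so $s'\gtrsim s$.

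(b) For $x\in\Gamma_k$ and $l\ne k$ we have $|x-R_l|\ge\max\{d,|R_k-R_l|/2\}$. Since $a_l\ge\ell_0$ and $a_k\le\max\{D_k,\ell_0\}$, this gives the first claim. It also gives $\varphi_l(x)\lesssim\psi_l(|R_k-R_l|)$. The right side is at most $\psi_k(r_k)$ if $l<k$, and at most $\psi_k(D_k)$ if $l>k$.

(c) For $l\ge2$ put $g_l=r_l\psi_l(r_l)^2$. For each fixed $t>0$ one has $\int_{|x|>tr_l}\psi_l^2|x|^{-2}\asymp g_l$. We first show that
\begin{equation}\label{gain}
\sum_{l\ge2}g_l\lesssim G .
\end{equation}
Let $t$ be a large constant. Suppose that $\Phi(x)=\varphi_l(x)$ and $s=|x-R_l|\ge tr_l$, and let $k$ attain the maximum in \eqref{rl}. If $s\le|R_k-R_l|$, then $\varphi_k(x)\gtrsim\psi_l(r_l)$ and $\varphi_l(x)\lesssim\psi_l(r_l)/t$, which is impossible. So $|x-R_k|\le2s$, and $|\nabla\varphi_k(x)|\gtrsim|\nabla\varphi_l(x)|$. Consequently the integrand of $G$ dominates a multiple of $\sum_{m\ge2}\one_{\{|x-R_m|\ge tr_m\}}|\nabla\varphi_m|^2$. This proves \eqref{gain}.

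At almost every point of $\{\Theta>0\}$, the functions $\Phi$ and $\Phi_2$ and their gradients agree with those of a pair $\varphi_k,\varphi_l$ as in (a), in some order. By (a), $|\nabla\Phi|+|\nabla\Theta|\lesssim\psi_l(s)/s$ with $s=|x-R_l|\gtrsim r_l$. Now (c) follows from \eqref{gain}.

(d) If $b_k=Z^{-1/4}$, then $k\notin I$ and the $k$-th term is $O(Z^{3/2})$. Let $b_k<Z^{-1/4}$. We have $r\psi_l(r)\ge Z_*$ for all $l$ and all $r\le Z^{-1/4}$. So if $b_k=r_k$, then $Z_*\psi_k(b_k)\le g_k$.

Otherwise $b_k=D_k<r_k$, and a nearest neighbor $R_l$ of $R_k$ has $l>k$. Then $r_l\le D_k$ and $g_l\ge Z_*\psi_l(r_l)\ge Z_*\psi_k(b_k)$. Two nuclei with the same nearest neighbor subtend an angle of at least $\pi/3$ at it, so each $l$ occurs a bounded number of times. By \eqref{gain},
\[
\sum_{b_k<Z^{-1/4}}\psi_k(b_k)\lesssim Z^{-11/16}G .
\]
It suffices to bound each remaining term by $Z^{2/3}\psi_k(b_k)$. We have $1/a_k\le Z^{2/3}\le Z_k$, and therefore
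\[
a_k^{-3}\le Z_ka_k^{-2}\le\min\{Z^{2/3}Z_k/b_k,\;Z^{1/2}b_k^{-4}\}\le Z^{2/3}\psi_k(b_k).
\]
The terms $Z/D_k$ and, for $k\in I$, $Z^2$ are covered by $\psi_k(b_k)\ge Z^{2/3}/b_k$.
\end{proof}

\subsection{Localization into atomic cells}

Let $\Omega_0=\bigcup_{k\in I}B(R_k,\ell_0/4)$. For $k\ge1$ let $\Omega_k$ consist of the points outside $\Omega_0$ at which $k$ is the first index with $\varphi_k=\Phi$. We smooth this decomposition on the scale $\ell$, in the spirit of \cite{SS}. Fix a smooth $f$ supported in the unit ball with $\|f\|=1$. For a small constant $\varepsilon>0$ put
\[
f_x(u):=(\varepsilon\ell(x))^{-3/2}f\Big(\frac{u-x}{\varepsilon\ell(x)}\Big),\qquad\chi_j(x):=\|\one_{\Omega_j}f_x\|\quad(0\le j\le K).
\]
Then $\sum_j\chi_j^2=1$ and $|\chi(x)-\chi(y)|\le\|f_x-f_y\|\lesssim|x-y|/(\varepsilon\ell(x))$. So $\chi$ is a partition on the scale $\ell$, however many cells meet at a point. If $\chi_j(x)\ne0$, then some $u\in\Omega_j$ satisfies $|u-x|\le\varepsilon\ell(x)$.

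\begin{lemma}\label{cells}
There is a constant $C_1$ such that for all sufficiently small $\varepsilon$ the following holds.
\begin{itemize}
\item[(a)] If $k\ge1$ and $\chi_k(x)\ne0$, then $\Phi(x)-C_1\varepsilon\Theta(x)\le\varphi_k(x)$.
\item[(b)] $\chi_k=1$ on $B(R_k,b_k/C_1)$ for $k\notin I$, and $\chi_0=1$ on $B(R_k,\ell_0/8)$ for $k\in I$.
\item[(c)] If $\chi_0(x)\ne0$, then $d(x)=d_I(x)\le\ell_0/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Phi(x)=\varphi_m(x)$ with $m\ne k$, and take $u\in\Omega_k$ with $|u-x|\le\varepsilon\ell(x)$. Some point $y$ on the segment from $x$ to $u$ satisfies $\varphi_k(y)=\varphi_m(y)$. Let $l=\max\{k,m\}$ and $s=|y-R_l|$.

If $l\notin I$, then $a_l\le r_l\lesssim s$ by Lemma~\ref{geo}(a). If $l\in I$, then $a_l=\ell_0\le4|u-R_l|$. In both cases $\ell(x)\le|x-R_l|+a_l\lesssim s+\varepsilon\ell(x)$, and hence $\ell(x)\lesssim s$. By Lemma~\ref{geo}(a), both $R_k$ and $R_m$ have distance at least $\ell(x)/C$ from $y$. So $\log\varphi_k$ and $\log\varphi_m$ vary by $O(\varepsilon)$ on the segment. It follows that $\varphi_k(x)\ge(1-C\varepsilon)\Phi(x)$, and in particular $\Theta(x)\ge\Phi(x)/2$.

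(b) Let $k\notin I$. By Lemma~\ref{geo}(b), $\varphi_k$ is the strict maximum on a ball $B(R_k,b_k/C)$. This ball misses $\Omega_0$, because $D_k\ge b_k>\ell_0$. Both claims now follow from $\ell(x)\le|x-R_k|+a_k$.

(c) The same inequality gives $|x-R_k|\le\ell_0/2$ for some $k\in I$. Any other nucleus that is at least as close to $x$ lies within $\ell_0$ of $R_k$, so it is crowded as well.
\end{proof}

Put $\gamma_j=\chi_j\gamma\chi_j$. The excess energy of the $k$-th cell is
\[
\Xi_k:=\tr h_k\Lambda\gamma_k\Lambda+\tr(h_k)_- .
\]
By the definition of $P_k$ it satisfies
\begin{equation}\label{holes}
\Xi_k\ge Z^{8/7}\tr P_k(1-\gamma_k)\ge0 .
\end{equation}

\begin{proposition}[\textbf{Direct energy}]\label{direct}
For a suitable universal $\varepsilon$,
\[
\tr(T-V+\mu)\gamma+D(\rho)+U\ge\sum_k\big(\Xi_k-\tr(h_k)_--D(\varrho_k)\big)-CKZ^{3/2}-Z^{-1}J(\rho).
\]
\end{proposition}

\begin{proof}
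We apply Lemma~\ref{dual} with $S=C_1\varepsilon\Theta+C_\varepsilon\ell^{-2}$, where $C_\varepsilon$ is large. In this way all localization errors become part of the trial potential.

We use Lemma~\ref{loc}(a), then Lemma~\ref{cells}(a), and then Lemma~\ref{loc}(b) with $W_k=\varphi_k$ and balls centered at the uncrowded nuclei. The hypotheses of the last step follow from Lemma~\ref{cells}(b), Lemma~\ref{geo}(b), and $\varphi_k\le Z/d$. Since $\tr\gamma_k\ge\tr\Lambda\gamma_k\Lambda$, the result is
\[
\tr(T-\Phi+S+\mu)\gamma\ge\tr(T-\Phi)\gamma_0+\sum_k\big(\Xi_k-\tr(h_k)_-\big).
\]

If $I$ is empty, then $\gamma_0=0$. Otherwise we apply Proposition~\ref{coerc} with $\xi=\chi_0$, $L=\ell_0/8$, and $W=\Phi\one_{\{\chi_0\ne0\}}$. By Lemma~\ref{cells}(c) and Lemma~\ref{geo}(b),
\[
\int W^{5/2}\lesssim\sum_{k\in I}\int_{|x|\le\ell_0}\Big(\frac Z{|x|}\Big)^{3/2}\Big(\frac{Z_k}{|x|}+\psi_k(b_k)\Big)\rd x\lesssim Z^{1/2}\sum_{k\in I}\psi_k(b_k).
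\]
Here we used $Z_k/\ell_0\le\psi_k(b_k)$ for $k\in I$. By Lemma~\ref{geo}(d),
\[
\tr(T-\Phi)\gamma_0\ge-C\cR-Z^{-1}J(\rho).
\]

It remains to estimate $\mathcal C(S)$. We have $|\nabla\Phi|\lesssim\Phi/d$ and $|\nabla\ell^{-2}|\le2\ell^{-3}$. Integrating over each Voronoi cell with Lemma~\ref{geo}(b), we find
\[
\sum_k\frac{Z_k}{\ell(R_k)^2}+\int\ell^{-6}+\int\frac{|\nabla\Phi|}{\ell^3}\lesssim\sum_k\Big(\frac{Z_k}{a_k^2}+\frac1{a_k^3}+\frac{\psi_k(b_k)}{a_k}\Big)\lesssim\cR .
\]
Together with Lemma~\ref{geo}(c) this gives $\mathcal C(S)\le C\varepsilon G+C'_\varepsilon\cR$, where $C$ does not depend on $\varepsilon$. We fix $\varepsilon$ with $C\varepsilon\le1/2$. For large $Z$, the remaining $G/2$ absorbs all multiples of $Z^{-1/48}G$.
\end{proof}

\subsection{The indirect energy}

The deviation of $\Psi$ from the filled atomic cores is measured by
\[
\mathcal N:=N-\sum_k\tr P_k+2\sum_k\tr P_k(1-\gamma_k).
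\]

\begin{proposition}[\textbf{Indirect energy}]\label{indirect}
One has $\mathcal N\ge0$ and
\[
\xc\ge-\sum_kX(P_k)-CZ^{-1}J(\rho)-C\mathcal N^{1/3}\big(ZN+Z^{-1/3}J(\rho)\big)^{2/3}.
\]
\end{proposition}

\begin{proof}
The projections $P_k$ are not mutually orthogonal in $\gH$. We therefore embed $\gH$ into $\bigoplus_{j=0}^K\gH$ by the isometry $u\mapsto(\chi_ju)_j$, which commutes with multiplication operators. The image of $\Psi$ has a one-particle density matrix $\gamma'$ with diagonal blocks $\gamma_j$. Put $P=0\oplus P_1\oplus\dots\oplus P_K$ and $Q=1-P$. The non-negative operator $Q\gamma'Q+P(1-\gamma')P$ has trace $\mathcal N$. Let $\sigma$ be its density, summed over all components.

For a ball $B$ let $\hat n_B$ be the number of electrons in $B$, and put $n_B=\int_B\rho$ and $\sigma_B=\int_B\sigma$. Formula \eqref{fdl} gives
\[
\xc=\frac12\int\big(\operatorname{Var}\hat n_B-n_B\big)\rd\nu(B).
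\]
By Lemma~\ref{var}, applied to the image of $\Psi$, the integrand is at least
\[
-\sum_k\tr(\one_BP_k\one_BP_k)-Cn_B\min\{1,n_B,\sigma_B^{1/2}\}.
\]
The first term integrates to $-2\sum_kX(P_k)$. In the second we use $n_B\lesssim r^3\rho^*(u)$ and $\sigma_B\lesssim r^3\sigma^*(u)$ for $B=B(u,r)$, where the star denotes the maximal function. Integration over $r$ leaves an error of at most
\[
C\int\min\big\{(\rho^*)^{4/3},\,\rho^*(\sigma^*)^{1/3}\big\}.
\]

On $\{\rho^*>Z^3\}$ we have $\rho^*\le2(\rho\one_{\{\rho>Z^3/2\}})^*$. By the maximal inequality in $L^{4/3}$, this set contributes $O(J(\rho)/Z)$.

On the complement we use the weak type inequality twice. It gives $\int_F(\sigma^*)^{1/3}\lesssim|F|^{2/3}\mathcal N^{1/3}$ for every measurable $F$. For $t\le Z^3$ it gives
\[
|\{\rho^*>t\}|\lesssim t^{-1}\int_{\{\rho>t/2\}}\rho\lesssim\min\{N/t,\;J(\rho)/t^{5/3}\}.
\]
Splitting the following integral at $t=Z^2$, we obtain
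\begin{align*}
\int\min\{\rho^*,Z^3\}(\sigma^*)^{1/3}&\lesssim\mathcal N^{1/3}\int_0^{Z^3}|\{\rho^*>t\}|^{2/3}\rd t\\
&\lesssim\mathcal N^{1/3}\big(N^{2/3}Z^{2/3}+J(\rho)^{2/3}Z^{-2/9}\big).\qedhere
\end{align*}
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{heavy}]
We may assume $\cE(\Psi)\le0$. Note that $N\le2MZ$.

We first bound $J(\rho)$. Apply Lemma~\ref{dual} with $S=0$, and Proposition~\ref{coerc} for the set of all nuclei with $\xi=1$ and $W=(\Phi-\mu)_+$. By Theorem~\ref{ref}, both $\int W^{5/2}$ and $\sum_kD(\varrho_k)$ are $O(KZ^{7/3})$. With Lemma~\ref{geo}(d) and the Lieb--Oxford bound $\xc\ge-C\int\rho^{4/3}$ we get
\[
\mu N\ge C^{-1}J(\rho)+G-C\cR-CKZ^{7/3}-C\int\rho^{4/3}.
\]
By \eqref{43} with $t=Z^{2/3}$, this implies
\begin{equation}\label{apriori}
J(\rho)\lesssim MZ^{7/3}.
\end{equation}

Next, Theorem~\ref{ref}(ii), the assumption on $N$, and \eqref{holes} give
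\[
\mathcal N\le CMZ^{6/7}+2Z^{-8/7}\sum_k\Xi_k .
\]
By \eqref{apriori} and Young's inequality, the error in Proposition~\ref{indirect} is at most a constant times
\[
MZ^{4/3}+\mathcal N^{1/3}(MZ^2)^{2/3}\lesssim Z^{16/21}\mathcal N+MZ^{34/21}\lesssim Z^{-8/21}\sum_k\Xi_k+MZ^{34/21}.
\]
We insert this and Proposition~\ref{direct} into \eqref{split}. For large $Z$ the excess energies $\Xi_k$ have a positive coefficient and can be dropped. Therefore
\[
\cE(\Psi)+\mu N\ge\sum_k\big(-\tr(h_k)_--D(\varrho_k)-X(P_k)\big)-CMZ^{34/21}.
\]
The sum consists of exactly the quantities in Theorem~\ref{ref}(iii). Hence
\[
\cE(\Psi)\ge\sum_kE_c(Z_k)-\mu\Big(N-\sum_kZ_k\Big)-CK\mu^{7/4}-CMZ^{34/21}.
\]
Both $\mu Z_*\lesssim Z^{127/80}$ and $\mu^{7/4}=Z^{63/40}$ are $o(Z^{34/21})$. This proves Proposition~\ref{heavy}, and with it Theorem~\ref{main}.
\end{proof}

\appendix

\section{A lower bound on number fluctuations}\label{app}

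The following lemma is a variant of inequalities of Bach \cite{Ba} and of Graf and Solovej \cite{GS}. By counting holes as well as excited particles, we obtain an error that is proportional to the actual particle number and not to that of the reference projection.

\begin{lemma}\label{var}
Let $\Psi$ be a normalized $N$-fermion vector over any separable Hilbert space, with one-particle density matrix $\gamma$. Let $\Pi$ and $P$ be projections, $P$ of finite rank, and let $Q=1-P$. Put $\hat n=\mathrm d\Gamma(\Pi)$, $n=\tr\Pi\gamma$, and $\sigma=\tr\Pi\big(Q\gamma Q+P(1-\gamma)P\big)$. Then
\[
\operatorname{Var}\hat n-n\ge-\tr(\Pi P\Pi P)-Cn\min\{1,n,\sqrt\sigma\}.
\]
\end{lemma}

\begin{proof}
Since $\operatorname{Var}\hat n\ge0$ and $\hat n(\hat n-1)\ge0$, the left side is at least $-\min\{n,n^2\}$. So we may assume $\sqrt\sigma\le\min\{1,n\}$, and then $\sigma\le n\sqrt\sigma\le n$.

Put $m=\tr\Pi P$. The triangle inequality in the Hilbert--Schmidt norm gives $\|\Pi P\gamma^{1/2}\|_2\le\sqrt n+\sqrt\sigma$. Hence $m\le4n+\sigma\le5n$.

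Let $F=\mathrm d\Gamma(Q\Pi P)$ and $Y=F-F^*=\mathrm d\Gamma([\Pi,P])$. Expanding $\|(\hat n-n-Y)\Psi\|^2\ge0$, we find
\begin{equation}\label{A1}
\operatorname{Var}\hat n\ge\langle\Psi,[\hat n,Y]\Psi\rangle-\|Y\Psi\|^2=\tr\gamma(\Pi P+P\Pi-2\Pi P\Pi)-\|Y\Psi\|^2 .
\end{equation}
If $(e_i)$ is an orthonormal basis of the range of $\Pi$, then $F^*=\sum_ia^*(Pe_i)a(Qe_i)$. Thus
\[
\|F^*\Psi\|\le\sum_i\|Pe_i\|\,\|a(Qe_i)\Psi\|\le\sqrt{m\sigma}.
\]
Moreover $[F^*,F]\le\mathrm d\Gamma(P\Pi Q\Pi P)$. Hence $\|F\Psi\|^2\le v+m\sigma$, where $v=\tr\gamma P\Pi Q\Pi P\le m$. It follows that $\|Y\Psi\|^2\le v+8m\sqrt\sigma$.

Put $y=\tr\gamma P\Pi P\Pi P$, so that $y\le\tr(\Pi P\Pi P)\le m$ and $v=\tr\gamma P\Pi P-y$. We insert the bound on $\|Y\Psi\|$ into \eqref{A1} and use $\Pi P+P\Pi-\Pi-P\Pi P=-Q\Pi Q$. This gives
\[
\operatorname{Var}\hat n-n\ge-\sigma-2\tr\gamma\Pi P\Pi+y-8m\sqrt\sigma .
\]
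Finally,
\[
(\tr\gamma\Pi P\Pi)^{1/2}\le\|P\Pi P\gamma^{1/2}\|_2+\|P\Pi Q\gamma^{1/2}\|_2\le\sqrt y+\sqrt{m\sigma},
\]
so $2\tr\gamma\Pi P\Pi\le2y+6m\sqrt\sigma$. Altogether,
\[
\operatorname{Var}\hat n-n\ge-y-\sigma-14m\sqrt\sigma\ge-\tr(\Pi P\Pi P)-71n\sqrt\sigma .\qedhere
\]
\end{proof}

\end{document}
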